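\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{conj}[thr]{Conjecture}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{obs}[thr]{Observation}

\theoremstyle{definition}
\newtheorem{pr}[thr]{Problem}

\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}

\begin{document}

\title{A short disproof of Comon's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the Laplacian matrices of the graph $K_{4,4,4}$ to give a short proof that the symmetric rank of a complex symmetric tensor can exceed its rank.
\end{abstract}

\maketitle

A \textit{tensor} in this note is an element of $X\otimes X\otimes X$, where $X$ is a finite-dimensional complex vector space. It is \textit{symmetric} if it is fixed by all permutations of the three factors. Tensors of the form $x\otimes y\otimes z$ are \textit{simple}, and those of the form $x^{\otimes3}=x\otimes x\otimes x$ are \textit{cubes}; zero vectors are allowed here. The \textit{rank} of a tensor is the least number of simple tensors that add up to it, and the \textit{symmetric rank} of a symmetric tensor is the least number of cubes that do so. The following statement is named after Comon.

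\begin{conj}\label{concomon}
Every symmetric tensor of rank $r$ is a sum of $r$ cubes.
\end{conj}

This is true under various additional assumptions, see~\cite{CGLM, Fried, ZHQ}. Shitov~\cite{Sh18} proposed a counterexample of size $800\times800\times800$. That example turned out to contain an error~\cite{Dr}, but the method behind it has produced real counterexamples of higher order~\cite{Sh20, WS} and large counterexamples of order three over infinite fields of characteristic other than $2$ and $3$~\cite{Sh24}; this history is surveyed in~\cite{Lov}. The work closest to ours is that of Lovitz~\cite{Lov}, who found a $27\times27\times27$ tensor of rank $55$ and symmetric rank $56$. We describe a tensor that is larger than his but much easier to analyse.

\begin{thr}\label{thrmain}
There is a symmetric $59\times59\times59$ tensor which is a sum of $145$ simple tensors with integer entries but is not a sum of $145$ complex cubes.
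\end{thr}

The framework of adjoined slices, the cloning of indexes, and the idea of inspecting the entries that the adjoined slices cannot affect are due to Shitov~\cite{Sh18}. From Lovitz we take the plan of leaving just one simple tensor after the substitution. He carries it out by proving a general criterion~\cite[Theorem~3.2]{Lov}, which requires a reduction of binary cubics, a classification of the plane spanned by the remaining factors, and a study of rank-one bases in each of the resulting cases. He then verifies the criterion for a configuration which is, up to scaling, glued from the edge vectors of two copies of $K_{3,3}$. What is new here is an example for which no such criterion is needed. All the vectors that matter are forced to be constant on the three parts of $K_{4,4,4}$, and the lower bound comes down to two computations with three numbers each. The proof relies on no outside results.

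\section{Preliminaries}\label{secpre}

The material of this section is known, and we include it to keep the note self-contained.

\subsection{Adjoining slices}
Let $V$ be a vector space, and let $\cA\in V^{\otimes3}$ be symmetric. Take vectors $\ell_1,\ldots,\ell_m\in V$ such that the matrices $\ell_e\otimes\ell_e$ are linearly independent, and write $\cL$ for the span of these matrices. Let $U$ be a new space with a basis $u_1,\ldots,u_m$. Following~\cite{Sh18}, we consider the symmetric tensor
\begin{equation}\label{eqS}
\cS=\cA+\sum_{e=1}^m\left(u_e\otimes\ell_e\otimes\ell_e+\ell_e\otimes u_e\otimes\ell_e+\ell_e\otimes\ell_e\otimes u_e\right)
\end{equation}
in $(V\oplus U)^{\otimes3}$ and the set $\cE_\cL(\cA)$ of all tensors
$$\cA+\sum_{e=1}^m\left(p_e\otimes\ell_e\otimes\ell_e+\ell_e\otimes q_e\otimes\ell_e+\ell_e\otimes\ell_e\otimes r_e\right)\quad\text{with }p_e,q_e,r_e\in V.$$

\subsection{Substitution}
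Let $\rho:V\oplus U\to U$ be the projection along $V$. A \textit{retraction} is a linear map $V\oplus U\to V$ that is the identity on $V$. It is immediate from~\eqref{eqS} that
\begin{equation}\label{eqres}
(\pi_1\otimes\pi_2\otimes\pi_3)(\cS)\in\cE_\cL(\cA)
\end{equation}
for all retractions $\pi_1,\pi_2,\pi_3$.

Now suppose $\cS=\sum_{t\in T}h_t^{\otimes3}$. If $\pi,\pi'$ are retractions and $\lambda$ is a linear functional on $U$, then we apply $\pi\otimes\pi'\otimes\lambda\rho$ to~\eqref{eqS} and obtain
\begin{equation}\label{eqslice}
\sum_{t\in T}\lambda(\rho h_t)\,\pi h_t\otimes\pi'h_t=\sum_{e=1}^m\lambda(u_e)\,\ell_e\otimes\ell_e.
\end{equation}
For $\lambda\neq0$, the right-hand side is a non-zero matrix in $\cL$. The next lemma is the substitution method~\cite{HK} in the form used in~\cite[Lemma~3.4]{Lov}.

\begin{lem}\label{lemsub}
There are pairwise disjoint sets $T_1,T_2,T_3\subset T$ and retractions $\pi_1,\pi_2,\pi_3$ such that, for each $\chi\in\{1,2,3\}$, the family $(\rho h_t)_{t\in T_\chi}$ is a basis of $U$, and $\pi_\chi h_t=0$ for all $t\in T_\chi$.
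\end{lem}

\begin{proof}
Let $\pi,\pi'$ be retractions. The vectors $\rho h_t$ for which $\pi h_t\neq0$ and $\pi'h_t\neq0$ span $U$, since by~\eqref{eqslice} no non-zero functional vanishes on all of them. Choose a basis among them. The corresponding vectors $h_t$ span a complement of $V$, so they are sent to zero by some retraction.

We get $T_1,\pi_1$ by doing this with an arbitrary pair $(\pi,\pi')$. Then we get $T_2,\pi_2$ from the pair $(\pi_1,\pi_1)$, and $T_3,\pi_3$ from the pair $(\pi_1,\pi_2)$. The sets are disjoint because $\pi_1h_t\neq0$ for $t\in T_2\cup T_3$ and $\pi_2h_t\neq0$ for $t\in T_3$.
\end{proof}

\section{The matrix space $\cL$}

Let $I$ be a set of twelve indexes split into three \textit{parts} of size four. Two indexes are \textit{twins} if they are distinct and lie in the same part. A vector or matrix indexed by $I$ is a \textit{clone} if each entry depends only on the parts that contain its indexes. Thus a clone vector is given by three \textit{values}, one for each part.

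From now on, $V\subset\C^I$ is the $11$-dimensional space of vectors whose coordinates add up to zero. Let $\cL$ be the space of symmetric $I\times I$ matrices $M$ that have zero row sums and satisfy $M(i|j)=0$ for all twins $i,j$. These are the weighted Laplacian matrices of the graph $K_{4,4,4}$, whose $m=48$ \textit{edges} are the pairs of indexes from different parts. For each edge $e=\{i,j\}$, we let $\ell_e\in V$ have $1$ at one of the positions $i,j$, have $-1$ at the other, and vanish elsewhere. This agrees with the notation of Section~\ref{secpre}, for the following reason.

\begin{obs}\label{obsbasis}
The $48$ matrices $\ell_e\otimes\ell_e$ form a basis of $\cL$.
\end{obs}

\begin{proof}
For $e=\{i,j\}$, the matrix $\ell_e\otimes\ell_e$ lies in $\cL$, and its only non-zero off-diagonal entries are the $-1$'s at $(i,j)$ and $(j,i)$. A matrix with zero row sums is determined by its off-diagonal entries, so every $M\in\cL$ has a unique expansion, in which the coefficient of $\ell_e\otimes\ell_e$ is $-M(i|j)$.
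\end{proof}

\begin{lem}\label{lemclone}
The only clone in $\cL$ is the zero matrix.
\end{lem}

\begin{proof}
A clone in $\cL$ vanishes at the pairs of twins, so its three diagonal blocks are zero. If $\alpha,\beta,\gamma$ are the entries of the three blocks above the diagonal, then the row sums give $\alpha+\beta=\alpha+\gamma=\beta+\gamma=0$. Hence $\alpha=\beta=\gamma=0$.
\end{proof}

\section{The counterexample}

Let $a,b\in V$ be the clones with values $(1,1,-2)$ and $(1,-2,1)$, respectively. We define a symmetric $I\times I\times I$ tensor $\cA$ by
\begin{align*}
\cA(i|j|k)&=a_i^2b_k&&\text{if $i,j$ are twins and $k$ is arbitrary},\\
\cA(i|i|k)&=-3a_i^2b_k&&\text{if $i,k$ lie in different parts},\\
\cA(i|i|i)&=-15a_i^2b_i&&\text{for all $i$},\\
\cA(i|j|k)&=0&&\text{if $i,j,k$ lie in three different parts}.
\end{align*}
Up to order, every triple of indexes falls under exactly one of these rules. The first rule is unambiguous because $a$ and $b$ are clones.

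\begin{lem}\label{lemA}
We have $\cA\in V^{\otimes3}$, that is, $\sum_k\cA(i|j|k)=0$ for all $i,j\in I$.
\end{lem}

\begin{proof}
If $i,j$ are twins, then the sum is $a_i^2\sum_kb_k=0$. If $i,j$ lie in different parts, then the part of $i$ contributes $3a_i^2b_j-3a_i^2b_j=0$, the part of $j$ contributes zero in the same way, and the third part contributes only zero terms. Finally, the coordinates of $b$ outside the part of $i$ add up to $-4b_i$, so for $i=j$ the sum is $(-15+3+12)\,a_i^2b_i=0$.
\end{proof}

Let $\cS$ be the tensor~\eqref{eqS} built from $\cA$ and the $48$ vectors $\ell_e$. It is symmetric, and $\dim(V\oplus U)=11+48=59$. As coordinates on $V$ we use any eleven of the twelve coordinates of $\C^I$.

\begin{prop}\label{propupper}
The tensor $\cS$ is a sum of $145$ simple tensors with integer entries.
\end{prop}

\begin{proof}
Put $D=\cA-a\otimes a\otimes b\in V^{\otimes3}$. For each fixed $k$, the matrix $D(\cdot|\cdot|k)$ is symmetric, has zero row sums, and vanishes at the pairs of twins, so it lies in $\cL$. Observation~\ref{obsbasis} gives $D=\sum_e\ell_e\otimes\ell_e\otimes v_e$, where $v_{\{i,j\}}=-D(i|j|\cdot)$ is an integer vector in $V$. Therefore
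$$\cS=a\otimes a\otimes b+\sum_e\bigl(u_e\otimes\ell_e\otimes\ell_e+\ell_e\otimes u_e\otimes\ell_e+\ell_e\otimes\ell_e\otimes(u_e+v_e)\bigr),$$
and this expression has $1+3\cdot48=145$ terms.
\end{proof}

\section{Simple tensors in $\cE_\cL(\cA)$}

The following lemma is the reason for taking parts of size four.

\begin{lem}\label{lemsimple}
Let $x,y,z\in V$ satisfy $x\otimes y\otimes z\in\cE_\cL(\cA)$. Then

\noindent (1) $x,y,z$ are clones with no zero coordinates;

\noindent (2) $x,y,z$ are not all equal.
\end{lem}

\begin{proof}
Let $i,j,k$ be three distinct indexes in one part. No $\ell_e$ is non-zero at two of them, so all tensors in $\cE_\cL(\cA)$ have the same $(i,j,k)$ entry as $\cA$. Hence
\begin{equation}\label{eqtriple}
x_iy_jz_k=a_i^2b_i,
\end{equation}
and this number is $1$, $-2$, or $4$, according to the part. If $i'$ is the fourth index of the same part, then $x_iy_jz_k=x_{i'}y_jz_k\neq0$, so $x_i=x_{i'}\neq0$. The same argument applies to $y$ and $z$, which proves~(1).

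Suppose that $x=y=z$, and let $\xi_1,\xi_2,\xi_3$ be the values of this clone. By~\eqref{eqtriple}, their cubes are $1,-2,4$, so $(\xi_1\xi_2\xi_3)^3=-8$. On the other hand, $x\in V$ gives $\xi_1+\xi_2+\xi_3=0$, which implies $3\xi_1\xi_2\xi_3=\xi_1^3+\xi_2^3+\xi_3^3=3$. We get $1=-8$, a contradiction.
\end{proof}

\section{Symmetric decompositions of $\cS$}

Together with Proposition~\ref{propupper}, the following statement proves Theorem~\ref{thrmain} and disproves Conjecture~\ref{concomon}.

\begin{prop}\label{proplower}
The symmetric rank of $\cS$ is greater than $145$.
\end{prop}

\begin{proof}
Assume that $\cS=\sum_{t\in T}h_t^{\otimes3}$ with $|T|=145$, where some $h_t$ may be zero, and apply Lemma~\ref{lemsub}. The sets $T_1,T_2,T_3$ have $48$ elements each, so they miss exactly one index, which we call $0$. Put
$$x=\pi_1h_0,\qquad y=\pi_2h_0,\qquad z=\pi_3h_0.$$
The map $\pi_1\otimes\pi_2\otimes\pi_3$ annihilates $h_t^{\otimes3}$ for every $t\neq0$, so $x\otimes y\otimes z\in\cE_\cL(\cA)$ by~\eqref{eqres}. If $h_0$ were in $V$, we would have $x=y=z$, contrary to Lemma~\ref{lemsimple}(2). Thus $\rho h_0\neq0$.

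Expand $\rho h_0$ in the basis $(\rho h_t)_{t\in T_3}$, and choose $s\in T_3$ such that the coefficient $c$ of $\rho h_s$ is non-zero. Let $\lambda$ be the $s$th coordinate functional of this basis. In the identity~\eqref{eqslice} written for $\pi_1,\pi_2,\lambda$, only the terms with $t=0$ and $t=s$ survive. Writing $x'=\pi_1h_s$ and $y'=\pi_2h_s$, we conclude that
$$M=c\,x\otimes y+x'\otimes y'$$
is a non-zero matrix in $\cL$.

For any twins $i,j$, we have $M(i|j)=0$, that is, $x'_iy'_j=-c\,x_iy_j$. By Lemma~\ref{lemsimple}(1), this number is non-zero and depends only on the part. Given twins $i,i'$, we pick a third index $j$ in their part and get $x'_iy'_j=x'_{i'}y'_j\neq0$, so $x'_i=x'_{i'}$. Thus $x'$ is a clone, and likewise so is $y'$. Since $x$ and $y$ are clones too, $M$ is a clone, which contradicts Lemma~\ref{lemclone}.
\end{proof}

\section{Further remarks}

Shitov~\cite{Sh18} asked whether Conjecture~\ref{concomon} holds over some field $\mathbb{F}$, with sums of cubes replaced by their $\mathbb{F}$-linear combinations. The only property of $\C$ used in the proofs above is that $2$ and $3$ are non-zero. A linear combination of cubes becomes a sum of equally many cubes over the algebraic closure, so $\cS$ is a counterexample over every field of characteristic other than $2$ and $3$, including the finite ones.

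Li~\cite{Li} showed that, for the direct sums of two and three copies of Lovitz's tensor, the symmetric rank exceeds the rank by two and three, respectively. Our argument uses the fact that a single cube survives the substitution, and it does not answer the following question.

\begin{pr}
Let $\cS_n$ be the direct sum of $n$ copies of $\cS$. Does the difference between the symmetric rank and the rank of $\cS_n$ tend to infinity with $n$?
\end{pr}

\end{document}
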